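\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\D}{\mathcal D}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Surf}{\mathcal{S}\mathit{urf}}
\newcommand{\Hom}{\mathrm{Hom}_{\mathcal D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\vv}{\mathrm v}
\newcommand{\eps}{\varepsilon}
\newcommand{\ko}{\Bbbk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmx}{Proposition \ref{prop:zero} and Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}\Large\bf
CONSISTENT SYSTEMS OF CORRELATORS\\[3pt] BY INDUCTION ON THE GENUS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2.5em

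\noindent{\sc Abstract}\\[4pt]
Fuchs and Schweigert classified the consistent systems of bulk field correlators for
the conformal blocks of a finite ribbon category, which need not be semisimple. The
answer is given by commutative symmetric Frobenius algebras at genus zero and by modular
Frobenius algebras at arbitrary genus. We give a short proof of both statements. At
genus zero all sewing constraints take the form of one equation. At higher genus we
remove a single handle and show, by induction on an intersection number, that its
choice is irrelevant. The argument needs neither pair-of-pants decompositions nor
generators for mapping class groups of positive genus.

\section{Introduction and main result}

A two-dimensional conformal field theory is specified in two stages. Its monodromy data
provide a vector space of conformal blocks for each surface, along with linear maps that
implement diffeomorphisms and sewings. A full theory then singles out one vector in each
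of these spaces, the correlator, in such a way that all those maps send correlators to
correlators. These are infinitely many conditions, and one wants to replace them by
finitely many algebraic ones.

For the blocks that Lyubashenko \cite{Ly3} associates with a finite ribbon category, this
was achieved by Fuchs and Schweigert \cite[Prop.\,4.7, Thm.\,4.10]{FS}. The subject of
this note is a simpler proof of their result:

\begin{thmx}
Let $F$ be an object of a finite ribbon category $\D$.
\\[2pt]
{\rm(i)} Consistent systems of genus-zero correlators with bulk object $F$ correspond
bijectively to commutative symmetric Frobenius algebra structures on $F$.
\\[2pt]
{\rm(ii)} If $\D$ is modular, consistent systems of correlators of all genera with bulk
object $F$ correspond bijectively to modular Frobenius algebra structures on $F$.
\end{thmx}

The proof in \cite{FS} decomposes each surface into spheres with at most three holes
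and equips these with graphs. It relies on the theorem that any two such markings are
related by five kinds of moves, which belongs to the Lego-Teichm\"uller game
\cite{HT,BK}. Invariance is examined move by move, and the markings are finally removed
by a Kan extension. A second proof of (i) is due to Woike \cite{Wo1}. It uses a microcosm
principle for cyclic and modular operads, covers more general categories, and also gives
invariance under handlebody groups, though not under full mapping class groups. In
\cite{Wo2} these methods lead to open-closed correlators for categories of the form
$\mathcal C^{\rm rev}\boxtimes\mathcal C$, starting from special symmetric Frobenius
algebras in $\mathcal C$.

Our proof rests on two observations. First, if spheres with any number of holes are
treated at once, the sewing constraints at genus zero become the single equation
\eqref{eq:sew}, and the algebraic structure can be read off from its special cases.
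Second, at higher genus there is no need to compare decompositions of a surface, only
single curves. Suppose that the correlators of genus less than $g$ are known. Every
non-separating curve on a surface of genus $g$ then yields a candidate correlator, by
sewing. Disjoint curves yield the same candidate because sewings commute. Curves that
cross once yield the same candidate because they lie in a one-holed torus, where this is
the modularity condition. An elementary surgery reduces any pair of curves to these two
cases. The resulting vector depends on no choice, so it is invariant under all
diffeomorphisms.

\medskip

Several ingredients have a history. That consistency on the sphere and on the one-holed
torus should suffice goes back to Sonoda \cite{So} and to Moore and Seiberg \cite{MS},
and attaching handles successively is part of Sonoda's approach (see \cite{Ri} for a
recent formulation of sewing in terms of handles). Lemma \ref{lem:curves} is a version of
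the classical connectivity of the graph of non-separating curves \cite[Sect.\,4.1]{FM},
and its proof is a surgery in the manner of Lickorish \cite{Li}. Combining such
connectivity with induction on the genus is a standard technique for mapping class groups
\cite{Wa}, \cite[Ch.\,4]{FM}. From \cite{FS} we take the definitions, the remark that the
cylinder correlator is idempotent, and the idea of obtaining the coproduct from a
three-holed sphere. Our contribution is to run the induction on the correlators
themselves, which makes the machinery described above unnecessary for the classification.

The conformal blocks are the input of the theorem, and we do not claim to simplify their
construction. The properties that we use are listed in Section \ref{sec:blocks}, and the
proof applies to any system of blocks that has them. Section \ref{sec:cond} defines the
two sides of the bijections, and Section \ref{sec:proof} contains the proof.

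\section{Conformal blocks}\label{sec:blocks}

\subsection{Surfaces and sewing}

A \emph{surface} is a compact oriented smooth two-manifold, each of whose boundary
circles has an orientation and a marked point. A boundary circle is \emph{outgoing} if its
orientation is the induced one, and \emph{incoming} otherwise. Diffeomorphisms preserve
all these data and are taken up to isotopy. By the genus of a disconnected surface we mean
the largest genus of a component.

A \emph{cut} $\gamma$ on a surface $E$ is an oriented simple closed curve in the interior,
with a marked point. Cutting along $\gamma$ gives a surface $E_\gamma$ with one new
incoming and one new outgoing circle. Gluing these back together is the \emph{sewing}
$s_\gamma\colon E_\gamma\to E$. Diffeomorphisms and sewings generate the morphisms of a
category $\Surf$, which is symmetric monoidal under disjoint union. For disjoint cuts
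$\gamma,\delta$ on $E$ and a diffeomorphism $\varphi\colon E\to E'$ we have
\begin{equation}\label{eq:rel}
 s_\gamma\circ s_\delta=s_\delta\circ s_\gamma\colon\ E_{\gamma,\delta}\to E
 \qquad\text{and}\qquad
 \varphi\circ s_\gamma=s_{\varphi(\gamma)}\circ\varphi_\gamma\,,
\end{equation}
where $\varphi_\gamma\colon E_\gamma\to E'_{\varphi(\gamma)}$ is induced by $\varphi$.

Let $w=w_1\cdots w_n$ be a word in the letters $+$ and $-$, possibly empty. The
\emph{standard sphere} $S_w$ is the Riemann sphere with small disks around $1,\dots,n$
removed and with marked points at the bottom of the holes. Its $i$th circle is outgoing if
$w_i=+$ and incoming if $w_i=-$. Every connected surface of genus zero is diffeomorphic to
a standard sphere, with any prescribed order of the boundary circles. By the classical
description of braid groups \cite[Ch.\,9]{FM}, the diffeomorphisms between standard
spheres are generated by the half twists that exchange neighboring holes and the Dehn
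twists around the holes.

\subsection{Finite ribbon categories}

Let $\D$ be a finite ribbon category over an algebraically closed field $\ko$, taken to be
strict. We write $c$ for the braiding, $\theta$ for the twist, and
$b_X\colon\one\to X\otimes X^\vee$ and $d_X\colon X^\vee\otimes X\to\one$ for the duality.
We will use the bijection
\begin{equation}\label{eq:bend}
 \Hom(X,Y)\xrightarrow{\ \cong\ }\Hom(\one,Y\otimes X^\vee)\,,\qquad
 f\longmapsto(f\otimes\id_{X^\vee})\circ b_X\,.
\end{equation}

The coend $K=\int^{X}X\otimes X^\vee$, with structure morphisms
$\imath_X\colon X\otimes X^\vee\to K$, is a Hopf algebra with a Hopf pairing. The category
$\D$ is called \emph{modular} if this pairing is non-degenerate. In that case define
$T^K$ and $Q$ by
\begin{align*}
 T^K\circ\imath_X&=\imath_X\circ(\theta_X\otimes\id_{X^\vee})\,,\\
 Q\circ(\imath_X\otimes\imath_Y)&=(\imath_X\otimes\imath_Y)\circ
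 \big(\id_X\otimes(c_{Y,X^\vee}\circ c_{X^\vee,Y})\otimes\id_{Y^\vee}\big)\,,
\end{align*}
and put $S^K=(\eps_K\otimes\id_K)\circ Q\circ(\id_K\otimes\Lambda)$. Here $\eps_K$ is the
counit of $K$, and $\Lambda$ is an integral, normalized so that $(S^K)^2$ is the inverse
antipode. By \cite{Ly1}, \cite[Thm.\,2.1.9]{Ly2} there is a scalar $\zeta\in\ko^\times$,
the framing anomaly, such that
\begin{equation}\label{eq:zeta}
 (S^K\circ T^K)^3=\zeta\,(S^K)^2.
\end{equation}

\subsection{The block functor}

Fix an object $F$ of $\D$, the \emph{bulk object}. Put $F^+=F$, $F^-=F^\vee$ and
$F^w=F^{w_1}\otimes\cdots\otimes F^{w_n}$. The \emph{monodromy data} based on $\D$ are
given by Lyubashenko's modular functor \cite[Thm.\,8.1]{Ly3} with all boundary circles
labeled by $F$. They are defined on all surfaces if $\D$ is modular, and on surfaces of
genus zero for any $\D$. In the conventions of \cite[Defs.\,3.5 and 3.13]{FS} they have
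the following form.

\begin{itemize}
\item[(B0)] Each surface $E$ has a vector space $\Bl(E)$, and each morphism
$f\colon E\to E'$ has a linear map $\Bl(f)\colon\Bl(E)\to\Bl(E')$. If $E'$ has genus zero,
this map is unambiguous. Otherwise it is specified up to a power of $\zeta$. Up to these
factors, $\Bl$ is a symmetric monoidal functor.

\item[(B1)] $\Bl(S_w)=\Hom(\one,F^w)$. A half twist acts by the braiding of the two
corresponding tensor factors, and a Dehn twist around a hole acts by the twist of the
corresponding factor.

\item[(B2)] Sewing the last circle of $S_{u-}$ to the first circle of $S_{+w}$, and
identifying the result with $S_{uw}$ in the standard way, acts by
\[ x\otimes y\longmapsto(\id_{F^u}\otimes d_F\otimes\id_{F^w})\circ(x\otimes y)\,. \]

\item[(B3)] Sewing the first two circles of $S_{+--}$ gives a one-holed torus $T$ with a
cut $a$, so that $T_a=S_{+--}$. One has
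$\Bl(T)=\Hom(\one,K\otimes F^\vee)\cong\Hom(F,K)$, and $s_a$ acts by post-composition with
$\imath_F\otimes\id_{F^\vee}$. There is a diffeomorphism $\sigma$ of $T$, the
S-transformation, such that $\sigma(a)$ crosses $a$ transversally in exactly one point. It
acts on $\Hom(F,K)$ by post-composition with $S^K$.
\end{itemize}

In (B3) we have named one particular value of each of the maps $\Bl(s_a)$ and
$\Bl(\sigma)$. No explicit description of the blocks of any other surface will be needed.
We abbreviate $\Bl(f)(x)$ to $f\cdot x$.

\section{Consistency conditions for correlators}\label{sec:cond}

\subsection{Systems of correlators}

\begin{defi}\label{def:corr}
A \emph{consistent system of correlators} with bulk object $F$ is a family of vectors
$\vv(E)\in\Bl(E)$ with the following properties.
\begin{itemize}
\item[(C1)] $\vv(\emptyset)=1$ and $\vv(E\sqcup E')=\vv(E)\otimes\vv(E')$.
\item[(C2)] $f\cdot\vv(E)=\vv(E')$ for every morphism $f\colon E\to E'$ and every value
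of $\Bl(f)$.
\item[(C3)] The endomorphism of $F$ that corresponds to $\vv(S_{+-})$ under
\eqref{eq:bend} is invertible.
\end{itemize}
A consistent system \emph{of genus zero} is defined in the same way, with only surfaces
of genus zero admitted.
\end{defi}

This spells out Definition 3.16 of \cite{FS}. There the powers of $\zeta$ are recorded in
a central extension of $\Surf$, and (C1) and (C2) are expressed by saying that $\vv$ is a
monoidal natural transformation from the constant functor to $\Bl$. The precise form of
the extension has no effect on the notion, see Remark \ref{rem:end}(ii).

\subsection{Frobenius algebras}

A \emph{Frobenius algebra} $(F,m,\eta,\Delta,\eps)$ is an algebra and coalgebra whose
coproduct is a bimodule morphism. It comes with the morphism
\begin{equation}\label{eq:Phi}
 \Phi=\big((\eps\circ m)\otimes\id_{F^\vee}\big)\circ(\id_F\otimes b_F)\colon\ F\to F^\vee.
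\end{equation}
It is \emph{commutative} if $m\circ c_{F,F}=m$. It is \emph{symmetric} if $\Phi$ equals the
analogous morphism formed with the other duality of $\D$.

\begin{defi}[{\cite[Def.\,4.9]{FS}}]\label{def:mod}
For modular $\D$, a commutative symmetric Frobenius algebra is \emph{modular} if the
morphism $\imath_F\circ(\id_F\otimes\Phi)\circ\Delta\colon F\to K$ is fixed by
post-composition with $S^K$.
\end{defi}

The following standard reformulation lets us dispense with the product.

\begin{lem}\label{lem:frob}
Forgetting $m$ is a bijection from the commutative symmetric Frobenius structures on $F$
to the triples $(\Delta,\eps,\eta)$ such that $(F,\Delta,\eps)$ is a cocommutative
coalgebra, $\theta_F=\id_F$, and
\begin{equation}\label{eq:nondeg}
 (\id_F\otimes\Phi)\circ\Delta\circ\eta=b_F
\end{equation}
for some $\Phi\colon F\to F^\vee$. This $\Phi$ is unique and is given by \eqref{eq:Phi}.
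\end{lem}

\begin{proof}
Put $\Psi=(d_F\otimes\id_F)\circ(\id_{F^\vee}\otimes(\Delta\circ\eta))\colon F^\vee\to F$.
Equation \eqref{eq:nondeg} says that $\Phi\circ\Psi=\id_{F^\vee}$. Since $F$ and $F^\vee$
have the same finite length, this means that $\Psi$ is invertible with inverse $\Phi$.

A Frobenius algebra is the same as an algebra with a morphism $\eps\colon F\to\one$ for
which the pairing $\eps\circ m$ is non-degenerate \cite[Prop.\,8]{FSt}. Dually, it is the
same as a coalgebra with a morphism $\eta\colon\one\to F$ for which $\Psi$ is invertible.
The inverse of $\Psi$ is then \eqref{eq:Phi}, and the product is recovered from
$m^\vee=(\Phi\otimes\Phi)\circ\Delta\circ\Phi^{-1}$. This formula also shows that $m$ is
commutative iff $\Delta$ is cocommutative. Finally, a commutative Frobenius algebra is
symmetric iff its twist is trivial \cite[Prop.\,2.25]{FFRS}.
\end{proof}

\section{Consistent systems of correlators}\label{sec:proof}

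\subsection{Correlators of standard spheres}

In this subsection and the next, $\D$ need not be modular. Given vectors
$\vv_w\in\Hom(\one,F^w)$ for all words $w$, we define morphisms $z_u\colon F\to F^u$ by
\[ \vv_{u-}=(z_u\otimes\id_{F^\vee})\circ b_F\,. \]

\begin{lem}\label{lem:words}
Setting $\vv_w=\vv(S_w)$ identifies the consistent systems of genus zero with the families
$(\vv_w)$ that satisfy the following conditions.
\begin{itemize}
\item[{\rm(a)}] The twist of any tensor factor fixes $\vv_w$. The braiding of two
neighboring factors maps $\vv_w$ to $\vv_{w'}$, where $w'$ is $w$ with the two letters
exchanged.
\item[{\rm(b)}] For all words $u$ and $w$,
\begin{equation}\label{eq:sew}
 (z_u\otimes\id_{F^w})\circ\vv_{+w}=\vv_{uw}\,.
\end{equation}
\item[{\rm(c)}] $z_+$ is invertible.
\end{itemize}
\end{lem}

\begin{proof}
By the duality axiom, the left side of \eqref{eq:sew} is the image of
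$\vv_{u-}\otimes\vv_{+w}$ under the map in (B2). So (a) and (b) are instances of (C2), and
(c) is (C3).

Conversely, let such a family be given. For connected $E$ of genus zero, choose a
diffeomorphism $\varphi\colon S_w\to E$. We are forced to set $\vv(E)=\varphi\cdot\vv_w$,
and to extend by (C1). Two choices of $\varphi$ differ by half twists and Dehn twists, so
by (a) they give the same vector. Hence $\vv$ is invariant under all diffeomorphisms.

A sewing with target of genus zero joins an incoming circle of one component $E_1$ to an
outgoing circle of another component $E_2$. Choose diffeomorphisms $S_{u-}\to E_1$ and
$S_{+w}\to E_2$ that send the last and the first circle, respectively, to these two. By
\eqref{eq:rel} they turn the given sewing into the one in (B2), for which invariance is (b).
\end{proof}

\subsection{Correlators at genus zero}

For a coalgebra $(F,\Delta,\eps)$, let $\Delta^{(n)}\colon F\to F^{\otimes n}$ be the
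iterated coproduct, with $\Delta^{(0)}=\eps$ and $\Delta^{(1)}=\id_F$. For
$\Phi\colon F\to F^\vee$ and a word $w$ of length $|w|$, let
$\Phi^w\colon F^{\otimes|w|}\to F^w$ be the tensor product with a factor $\id_F$ for each
letter $+$ and a factor $\Phi$ for each letter $-$.

\begin{prop}\label{prop:zero}
Let $\D$ be a finite ribbon category. The formula
\begin{equation}\label{eq:formula}
 \vv(S_w)=\Phi^w\circ\Delta^{(|w|)}\circ\eta
\end{equation}
defines a bijection from the commutative symmetric Frobenius structures on $F$ to the
consistent systems of genus zero with bulk object $F$.
\end{prop}

\begin{proof}
We use the descriptions of the two sides in Lemmas \ref{lem:frob} and \ref{lem:words}.

\smallskip\noindent
\emph{From algebras to correlators.} Define $\vv_w$ by \eqref{eq:formula}. Condition (a)
holds because $\Delta$ is coassociative and cocommutative, $\theta_F=\id_F$, and $c$ and
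$\theta$ are natural. By \eqref{eq:nondeg},
\[
 \vv_{u-}=\big((\Phi^u\circ\Delta^{(|u|)})\otimes\Phi\big)\circ\Delta\circ\eta
 =\big((\Phi^u\circ\Delta^{(|u|)})\otimes\id_{F^\vee}\big)\circ b_F\,,
\]
that is,
\begin{equation}\label{eq:z}
 z_u=\Phi^u\circ\Delta^{(|u|)}.
\end{equation}
Thus $z_+=\id_F$, which gives (c), and (b) follows from the coalgebra identity
$(\Delta^{(n)}\otimes\id_{F^{\otimes k}})\circ\Delta^{(k+1)}=\Delta^{(n+k)}$. The assignment is
injective, because $\Delta=z_{++}$, $\eps=z_\emptyset$ and $\eta=\vv_+$.

\smallskip\noindent
\emph{From correlators to algebras.} Let $(\vv_w)$ satisfy (a)--(c), and define
\[ \Delta=z_{++}\,,\qquad\eps=z_\emptyset\,,\qquad\eta=\vv_+\,,\qquad\Phi=z_-\,. \]
Replacing $w$ by $w-$ in \eqref{eq:sew} gives
\begin{equation}\label{eq:zz}
 (z_u\otimes\id_{F^w})\circ z_{+w}=z_{uw}\,.
\end{equation}
In particular $z_+\circ z_+=z_+$, so $z_+=\id_F$ by (c). Hence $\vv_{+-}=b_F$. By (a) this
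vector is fixed by $\theta_F\otimes\id_{F^\vee}$, so $\theta_F=\id_F$.

By (a), the morphisms $z_{++}$ and $z_{+++}$ are invariant under all braidings of their
outputs. In particular $\Delta$ is cocommutative. Equation \eqref{eq:zz} gives
$(\eps\otimes\id_F)\circ\Delta=\id_F$ and $(\Delta\otimes\id_F)\circ\Delta=z_{+++}$. The
other counit axiom follows by cocommutativity, and so does coassociativity:
\[
 (\id_F\otimes\Delta)\circ\Delta=(\id_F\otimes\Delta)\circ c_{F,F}\circ\Delta
 =c_{F\otimes F,F}\circ z_{+++}=z_{+++}\,.
\]
So $(F,\Delta,\eps)$ is a cocommutative coalgebra. Iterating \eqref{eq:zz} shows that
$z_u=\Delta^{(|u|)}$ when $u$ consists of letters $+$ only. For such words,
\eqref{eq:sew} with $w=\emptyset$ yields \eqref{eq:formula}.

Next, \eqref{eq:sew} with $u=-$ says that applying $\Phi$ to the first factor turns
$\vv_{+w}$ into $\vv_{-w}$. By (a) and naturality of the braiding, $\Phi$ likewise turns a
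letter $+$ in any other position into a letter $-$. Thus \eqref{eq:formula} holds for all
words. For $w=+-$ it is the remaining condition \eqref{eq:nondeg}. The given family
therefore comes from a commutative symmetric Frobenius structure.
\end{proof}

\subsection{Correlators at higher genus}

From now on $\D$ is modular. We need one fact about curves and one about the torus.

\begin{lem}\label{lem:curves}
Any two non-separating simple closed curves $\gamma,\gamma'$ on a connected surface are
joined by a finite sequence of such curves in which consecutive members are disjoint or
cross transversally in exactly one point.
\end{lem}

\begin{proof}
After passing from $\gamma'$ to a generic parallel copy, we may assume that the curves are
transverse. We use induction on $n=|\gamma\cap\gamma'|$, the case $n\le1$ being trivial.

Let $n\ge2$. Choose an arc $\alpha\subset\gamma'$ that meets $\gamma$ exactly in its end
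points $p\ne q$. These points divide $\gamma$ into arcs $\gamma_1$ and $\gamma_2$. A simple
closed curve is non-separating iff it has odd intersection number with some closed curve.
The two simple closed curves $\alpha\cup\gamma_i$ add up to $\gamma$ modulo $2$, so one of
them, say $\alpha\cup\gamma_1$, is non-separating.

This curve has corners at $p$ and $q$. At each corner, the two branches of
$\gamma\cup\gamma'$ that it does not use lie on one and the same side of it. Let $\lambda$
be a parallel copy of $\alpha\cup\gamma_1$, pushed to the side that is free of these
branches at $p$. Then $\lambda$ meets neither $\gamma$ nor $\gamma'$ near $p$ or along
$\alpha$. Along $\gamma_1$ it misses $\gamma$ and crosses $\gamma'$ at most $n-2$ times.
Near $q$ it crosses each of them at most once. Hence $|\lambda\cap\gamma|\le1$ and
$|\lambda\cap\gamma'|\le n-1$, and the induction hypothesis applies to $\lambda$ and
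$\gamma'$.
\end{proof}

\begin{lem}\label{lem:torus}
Let $\vv$ be the consistent system of genus zero given by \eqref{eq:formula}, and let
$t=s_a\cdot\vv(T_a)\in\Hom(F,K)$, with $s_a$ acting as in {\rm(B3)}. Then
\[ t=\imath_F\circ(\id_F\otimes\Phi)\circ\Delta\,. \]
Moreover, if $S^K\circ t=t$, then $\zeta\,t=t$.
\end{lem}

\begin{proof}
By (B3) we have $t=\imath_F\circ z_{+-}$, so the formula follows from \eqref{eq:z}. Since
$\theta_F=\id_F$, it implies $T^K\circ t=t$. If also $S^K\circ t=t$, then composing
\eqref{eq:zeta} with $t$ gives $t=\zeta\,t$.
\end{proof}

\begin{prop}\label{prop:ext}
A consistent system $\vv$ of genus zero extends to a consistent system on all surfaces
iff $S^K\circ t=t$. The extension is unique.
\end{prop}

\begin{proof}
An extension is unique because every surface is sewn from one of genus zero. It
satisfies $\vv(T)=t$, so invariance under $\sigma$ requires $S^K\circ t=t$.

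Conversely, assume $S^K\circ t=t$. Write $x\doteq y$ if $x=\zeta^ky$ for some integer $k$.
Let $g\ge1$, and suppose that $\vv$ has been defined, subject to (C1) and (C2), on all
surfaces of genus less than $g$. Let $E$ be connected of genus $g$. For a non-separating
cut $\gamma$ on $E$, the surface $E_\gamma$ has genus $g-1$, so we can set
\[ \vv_\gamma=s_\gamma\cdot\vv(E_\gamma)\in\Bl(E)\,. \]
For the moment this vector is defined up to a power of $\zeta$.

\smallskip\noindent
\emph{(1) Disjoint cuts.} Let $\delta$ be any cut disjoint from $\gamma$. The induction
hypothesis gives $\vv(E_\gamma)=s_\delta\cdot\vv(E_{\gamma,\delta})$. As sewings commute,
\begin{equation}\label{eq:key}
 \vv_\gamma\doteq s_\delta\cdot\big(s_\gamma\cdot\vv(E_{\gamma,\delta})\big)\,.
\end{equation}
If $\delta$ is also non-separating on $E$, the vector in parentheses is $\vv(E_\delta)$,
again by the induction hypothesis. Then $\vv_\gamma\doteq\vv_\delta$. Taking for $\delta$ a
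parallel copy of $\gamma$, we see in particular that, up to $\doteq$, the vector
$\vv_\gamma$ does not depend on the orientation or the marked point of $\gamma$.

\smallskip\noindent
\emph{(2) Cuts that cross once.} Let $\gamma$ and $\gamma'$ cross transversally in exactly
one point. A regular neighborhood of $\gamma\cup\gamma'$ is a one-holed torus. We can
identify it with $T$, preserving the orientation, so that $\gamma$ and $\gamma'$ become the
curves $a$ and $\sigma(a)$. By (1) we may assume that they do so as cuts. Let $\delta$ be
the boundary of $T$. Then $E_\delta=E'\sqcup T$ with $E'$ of genus $g-1$, and
\eqref{eq:key} gives
\begin{equation}\label{eq:handle}
 \vv_\gamma\doteq s_\delta\cdot\big(\vv(E')\otimes t\big)\,,\qquad
 \vv_{\gamma'}\doteq s_\delta\cdot\big(\vv(E')\otimes t'\big)
\end{equation}
with $t'=s_{\sigma(a)}\cdot\vv(T_{\sigma(a)})$. Invariance at genus zero gives
$\vv(T_{\sigma(a)})=\sigma_a\cdot\vv(T_a)$. By \eqref{eq:rel} we therefore have
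$t'\doteq\sigma\cdot t\doteq S^K\circ t=t$. Hence $\vv_\gamma\doteq\vv_{\gamma'}$.

\smallskip\noindent
\emph{(3) Definition of $\vv(E)$.} By (1), (2) and Lemma \ref{lem:curves}, all the vectors
$\vv_\gamma$ agree up to powers of $\zeta$. Every non-separating curve is crossed once by
some other curve, so each $\vv_\gamma$ has the form \eqref{eq:handle}. By Lemma
\ref{lem:torus} it is therefore fixed by multiplication with $\zeta$. So all $\vv_\gamma$
are equal to one well-defined vector, which we call $\vv(E)$. We extend $\vv$ to
disconnected surfaces of genus $g$ by (C1).

\smallskip\noindent
\emph{(4) Invariance.} The new vectors are fixed by $\zeta$, so it suffices to verify (C2)
up to $\doteq$. Since $\Bl$ is symmetric monoidal, we need only consider diffeomorphisms
and sewings whose target is connected of genus $g$. For a diffeomorphism
$\varphi\colon E\to\tilde E$, the relation \eqref{eq:rel} and the induction hypothesis give
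\[
 \varphi\cdot\vv(E)\doteq s_{\varphi(\gamma)}\cdot\big(\varphi_\gamma\cdot\vv(E_\gamma)\big)
 \doteq\vv_{\varphi(\gamma)}=\vv(\tilde E)\,.
\]
For a sewing $s_\delta\colon E_\delta\to E$ with $\delta$ non-separating, invariance is the
definition of $\vv(E)$. If $\delta$ separates, one of the two components of $E_\delta$ has
positive genus. Choose a non-separating cut $\gamma$ on that component; it is also
non-separating on $E$. We have $s_\gamma\cdot\vv(E_{\gamma,\delta})\doteq\vv(E_\delta)$, by
(3) if the component has genus $g$ and by the induction hypothesis otherwise. Now
\eqref{eq:key} reads $\vv(E)\doteq s_\delta\cdot\vv(E_\delta)$. This completes the
induction.
\end{proof}

\begin{thm}\label{thm:main}
Let $\D$ be a modular finite ribbon category. The consistent systems of correlators with
bulk object $F$ correspond bijectively, via \eqref{eq:formula}, to the modular Frobenius
algebra structures on $F$.
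\end{thm}

\begin{proof}
By Proposition \ref{prop:ext}, restriction identifies the consistent systems with those
of genus zero for which $S^K\circ t=t$. By Proposition \ref{prop:zero} and Lemma
\ref{lem:torus}, the latter correspond to the commutative symmetric Frobenius structures
that satisfy Definition \ref{def:mod}.
\end{proof}

\begin{rem}\label{rem:end}~\\[2pt]
(i) The category $\D$ enters the proof of Proposition \ref{prop:ext} only through the
action of $\sigma$ and the equality $\zeta\,t=t$. The same proof therefore applies to any
symmetric monoidal functor from $\Surf$ to vector spaces. A family of vectors obeying (C1)
and (C2) at genus zero extends to all surfaces, uniquely, iff $\sigma$ fixes
$s_a\cdot\vv(T_a)$.
\\[3pt]
(ii) In (C2) it is enough to require invariance for one value of each map $\Bl(f)$,
provided that the value for $\sigma$ is the one in (B3). Indeed, such a family still has
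$\vv(T)\doteq t$, and thus $S^K\circ t=t$. It then agrees up to $\doteq$ with the extension
constructed above, and hence exactly, since at positive genus that extension is fixed by
$\zeta$. So it does not matter how the powers of $\zeta$ at positive genus are organized
into a central extension of $\Surf$.
\\[3pt]
(iii) The equality $\zeta\,t=t$ cannot be replaced by $\zeta=1$, even for $F\ne0$. In
characteristic $p$, regard $\ko[x]/(x^p)$ as a commutative Frobenius algebra on the object
$\one^{\oplus p}$ of $\D$. Then $t$ is the trace of the regular representation followed by
the unit of $K$, and this trace vanishes. The algebra is thus modular for any value of
$\zeta$, and all its correlators of positive genus are zero.
\end{rem}

\end{document}
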